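\documentclass[aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Black Holes and Naked Singularities from the Collapse of a Scalar Field Kinetically Coupled to the Einstein Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the collapse of a scalar field coupled to the Einstein tensor with strength $\lambda>0$, in the presence of a cosmological constant $\Lambda$. For zero potential we prove that a homogeneous ball can be matched to a stationary exterior if and only if it is spatially flat and $\lambda\Lambda=-1/3$. At this coupling we construct spacetimes that solve all the field equations, from the centre to an anti-de Sitter boundary, and describe the formation of a black hole. The solutions contain a free density profile, and in a small ball an arbitrarily weak inhomogeneity can make the singularity visible from infinity. With ordinary dust added, the construction extends to $-1<\lambda\Lambda<-1/3$. We also determine the end state of flat homogeneous collapse for every $C^2$ potential with $1+\lambda(\Lambda+8\pi V)>0$. An open set of data of full measure becomes singular in finite time, and every such singularity is dust-like, is preceded by trapped spheres, and has a finite scalar field.
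\end{abstract}

\maketitle

\section{Introduction}

Oppenheimer and Snyder \cite{OS} described the formation of a black hole by joining two solutions of the Einstein equations, a homogeneous ball of dust and the vacuum around it. Their model belongs to the inhomogeneous family of Lema\^itre, Tolman and Bondi (LTB) \cite{LTB}. It was later found that inhomogeneity can change the outcome: if the density decreases outwards, the central singularity can be naked \cite{ES,Chr,Newman}. This remains true with a cosmological constant \cite{DJCJ}.

The same strategy has been applied to homogeneous, minimally coupled scalar fields \cite{Giambo,Baier}. There the end state depends on the potential, and some smooth potentials admit singularities that form without an apparent horizon. Generic singularity and horizon formation are known under assumptions on the sign and growth of the potential at large field values (see \cite{CG} for a recent account). The exterior is usually a metric chosen to satisfy the junction conditions, such as the generalized Vaidya metric.

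Among the scalar-tensor theories of Horndeski \cite{Horndeski}, a much studied example is
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{R-2\Lambda}{16\pi}-\frac12\left(g^{\mu\nu}-\lambda G^{\mu\nu}\right)\partial_\mu\phi\,\partial_\nu\phi-V(\phi)\right],
\end{equation}
where Newton's constant is set to one. Sushkov \cite{Sushkov} found cosmological singularities with $a\propto t^{2/3}$ in this theory for $V=0$. Gao \cite{Gao} observed that, without the canonical kinetic term, a homogeneous field behaves as dust. The isotropic cosmologies without a potential, and their instabilities, were surveyed in \cite{SSV}. Attractors of expanding universes with general non-negative potentials were studied in \cite{MS}.

The theory also has static black holes \cite{Rinaldi,BC}. Those of Babichev and Charmousis \cite{BC} carry a scalar field that is linear in time and regular on the future horizon, and they include the Schwarzschild-(A)dS metric with a constant kinetic term. In the AdS case, however, a field with constant timelike kinetic term cannot be continued to infinity, as pointed out by Takahashi and Motohashi \cite{TM}.

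Collapse in the theory (\ref{action}) was studied by Koutsoumbas, Ntrekis, Papantonopoulos and Tsoukalas \cite{KNPT}. For $V=0$, using numerical integration and an expansion near the singularity, they found that a homogeneous ball develops an apparent horizon while the scalar field stays finite. They inferred black hole formation by matching the ball to a metric of Schwarzschild-AdS form with a variable mass function. Such a geometric matching is possible for very general interiors \cite{LKL}. It does not provide a scalar field outside the ball or impose the field equations there, so it leaves open whether any solution of (\ref{action}) describes the process. For $V\neq0$ they prescribed the scale factor, reconstructed the potential, and concluded that the naked singularities of minimal coupling survive.

In this work we treat both problems analytically, for $\lambda>0$. We prove the following.
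\begin{enumerate}
\item For $V=0$, a homogeneous ball admits a stationary exterior exactly when it is flat and $\lambda\Lambda=-1/3$.
\item At this coupling there are solutions, defined out to an AdS boundary, in which a black hole forms from data without trapped spheres. The ball may be inhomogeneous. With ordinary dust added, such solutions exist for all $-1<\lambda\Lambda<-1/3$.
\item The same family contains globally naked singularities with arbitrarily small initial density contrast.
\item For every $C^2$ potential with $1+\lambda(\Lambda+8\pi V)>0$, almost all contracting flat homogeneous data become singular in finite time, and every such singularity is preceded by trapped spheres. This needs no tuning and no growth condition.
\end{enumerate}
To our knowledge, the solutions in the second and third items are the first collapsing balls in this theory whose exterior also solves the field equations. The LTB geometry, the mechanism of its naked singularity and the solution of \cite{BC} are known ingredients. The new steps are to show that the scalar field alone supports this inhomogeneous geometry, and to continue the exterior past the obstruction of \cite{TM}.

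Section \ref{formalism} gives the field equations. Section \ref{zero} proves the first three results and Section \ref{potential} the fourth. We conclude in Section \ref{conclusions}. Appendix \ref{appA} shows that the outer region extends to infinity, and Appendix \ref{appB} discusses perturbations away from $\lambda\Lambda=-1/3$.

\section{General Formalism}
\label{formalism}

We use the variables
\begin{equation}
\Phi=\sqrt{4\pi\lambda}\,\phi,\qquad x=-g^{\mu\nu}\partial_\mu\Phi\,\partial_\nu\Phi,\qquad W(\Phi)=\lambda(\Lambda+8\pi V).
\end{equation}
The scalar equation is
\begin{equation}\label{KG}
\nabla_\mu J^\mu=\tfrac12W_\Phi,\qquad J^\mu=(g^{\mu\nu}-\lambda G^{\mu\nu})\partial_\nu\Phi .
\end{equation}
Suppose that $\Phi$ is constant on the leaves of a spacelike foliation. Denote their future unit normal by $n^\mu$, the lapse by $N$, the induced metric by $h_{ij}$, its scalar curvature by ${}^{(3)}\!R$, and the extrinsic curvature by $K_{ij}$. With $G_{nn}=G_{\mu\nu}n^\mu n^\nu$, the action is
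\begin{equation}\label{action2}
16\pi S=\int d^4x\sqrt{-g}\left[R-\frac{2W}{\lambda}+2x\left(G_{nn}+\frac1\lambda\right)\right].
\end{equation}
The standard identities
\begin{equation}\label{gauss}
2G_{nn}={}^{(3)}\!R+K^2-K_{ij}K^{ij},\qquad R+2G_{nn}=2\,{}^{(3)}\!R+\text{divergence}
\end{equation}
bring it, up to boundary terms, to the form
\begin{equation}\label{ADM}
16\pi S=\int dt\,d^3x\,N\sqrt h\left[(1-x)(K_{ij}K^{ij}-K^2)+(1+x)\,{}^{(3)}\!R+\frac{2(x-W)}{\lambda}\right],\qquad x=\frac{\dot\Phi^2}{N^2}.
\end{equation}

For a homogeneous field in the metric
\begin{equation}\label{FRW}
ds^2=-dt^2+a^2(t)\left(\frac{dr^2}{1-kr^2}+r^2d\Omega^2\right),\qquad H=\frac{\dot a}{a},
\end{equation}
variation of the lapse and equation (\ref{KG}) give
\begin{align}
&3\lambda(1-3x)H^2+3\lambda(1-x)\frac{k}{a^2}=W+x,\label{fried}\\
&\frac{d}{dt}\left\{a^3\left[1+3\lambda\left(H^2+\frac k{a^2}\right)\right]\dot\Phi\right\}=-\frac12a^3W_\Phi .\label{charge}
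\end{align}
These are the equations studied in \cite{KNPT}.

We say that two regions are \emph{matched} along a timelike surface if the first and second fundamental forms, the scalar field and its normal derivative agree there. In Gaussian normal coordinates the metric and the scalar field are then $C^1$ across the surface.

\section{Gravitational collapse without a potential}
\label{zero}

In this section $V=0$, and we write $\mu=-\lambda\Lambda=-W$.

\subsection{Condition for a stationary exterior}
\label{necessity}

Consider a homogeneous ball $r\le r_b$ in which neither $a$ nor $\Phi$ is constant. Suppose that it is matched to a stationary exterior. By this we mean an exterior with a Killing vector $\xi$ that is timelike at some point of the surface and leaves $d\Phi$ invariant. The last condition says that $\xi^\mu\partial_\mu\Phi$ is constant, so it allows both static fields and fields linear in time.

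The comoving worldline through that point is a geodesic of the interior. Since the metric is $C^1$, it is also a geodesic of the exterior. Hence $e=-\xi_\mu n^\mu$ is a non-zero constant along it. On the surface $\partial_\mu\Phi=-\dot\Phi\,n_\mu$, so $\xi^\mu\partial_\mu\Phi=e\,\dot\Phi$. It follows that $x=\dot\Phi^2$ is a positive constant.

Equation (\ref{charge}) now gives $1+3\lambda(H^2+k/a^2)=C/a^3$ with $C$ constant, and (\ref{fried}) becomes
\begin{equation}
(1-3x)\left(\frac{C}{a^3}-1\right)+\frac{6\lambda xk}{a^2}=x-\mu .
\end{equation}
This holds on an interval of values of $a$, so the coefficient of each power of $a$ vanishes. The $a^{-2}$ term gives $k=0$, and therefore $C>0$. The $a^{-3}$ term gives $x=1/3$, and the constant term gives $\mu=1/3$. Thus a stationary exterior requires
\begin{equation}\label{critical}
k=0,\qquad \lambda\Lambda=-\frac13,\qquad \dot\phi^2=\frac1{12\pi\lambda}.
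\end{equation}
We next show that these conditions are sufficient.

\subsection{Exact solution for the collapsing ball}
\label{interior}

It costs nothing to work in the larger range
\begin{equation}\label{range}
\frac13\le\mu<1,\qquad q=\sqrt{\frac{1-\mu}{2}},\qquad l=\sqrt{3\lambda},
\end{equation}
and to allow minimally coupled matter with energy-momentum tensor $T_{\mu\nu}$. By the second identity in (\ref{gauss}), the action (\ref{action2}) equals, up to boundary terms,
\begin{equation}\label{split}
16\pi S=\int d^4x\sqrt{-g}\left[(1-q^2)\left(R+\frac2\lambda\right)+2q^2\,{}^{(3)}\!R+2(x-q^2)\left(G_{nn}+\frac1\lambda\right)\right].
\end{equation}
The last term resembles the constraint term in scalar field models of dust \cite{LSV}, with a curvature component in place of the Lagrange multiplier.

We vary the metric, at fixed $\Phi$, around a configuration in which $\Phi=qt$, $N=1$ and the slices of constant $t$ are flat. The variation of $\int N\sqrt h\,{}^{(3)}\!R$ involves only the curvature of the slices and spatial derivatives of $N$, so it vanishes. In the last term $x=q^2$, so only $\delta x=-q^2n_\mu n_\nu\delta g^{\mu\nu}$ contributes. The full set of metric equations is therefore
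\begin{equation}\label{reduced}
(1-q^2)\left(G_{\mu\nu}-\frac{g_{\mu\nu}}{\lambda}\right)-2q^2\left(G_{nn}+\frac1\lambda\right)n_\mu n_\nu=8\pi T_{\mu\nu}.
\end{equation}

Now let the metric be a dust solution of General Relativity with cosmological constant $-1/\lambda$,
\begin{equation}\label{dust}
G_{\mu\nu}-\frac{g_{\mu\nu}}{\lambda}=8\pi\rho\,n_\mu n_\nu .
\end{equation}
Then $G_{nn}+1/\lambda=8\pi\rho$, and (\ref{reduced}) holds with
\begin{equation}\label{matter}
T_{\mu\nu}=(1-3q^2)\rho\,n_\mu n_\nu=\frac{3\mu-1}{2}\,\rho\,n_\mu n_\nu .
\end{equation}
The current is $J^\mu=-8\pi\lambda q\rho\,n^\mu$. The Bianchi identity applied to (\ref{dust}) shows that $J^\mu$ and $T_{\mu\nu}$ are conserved, so the scalar and matter equations hold too.

Thus every solution of (\ref{dust}) with unit lapse and flat slices solves our theory with $\Phi=qt$. No symmetry has been assumed. For $\mu=1/3$ the tensor (\ref{matter}) vanishes, and the scalar field is the only source. For $\mu>1/3$ a fixed fraction of $\rho$ is ordinary dust.

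In spherical symmetry we use the LTB metrics with flat slices \cite{LTB},
\begin{equation}\label{LTBmetric}
ds^2=-dt^2+Y'^2dr^2+Y^2d\Omega^2,\qquad \dot Y^2=\frac{2m(r)}{Y}-\frac{Y^2}{l^2},\qquad \rho=\frac{m'}{4\pi Y^2Y'},
\end{equation}
where a prime denotes $\partial_r$. The function $Y^{3/2}$ obeys an oscillator equation with frequency $\omega=3/(2l)$. The contracting solution with $Y(0,r)=r$ is
\begin{equation}\label{solution}
Y=rA^{2/3},\qquad A=\cos\omega t-b(r)\sin\omega t,\qquad m=\frac{r^3(1+b^2)}{2l^2}.
\end{equation}
We take $b$ to be any smooth even function such that, for $0\le r\le r_b$,
\begin{equation}\label{profile}
b>0,\qquad b'\le0,\qquad m'\ge0,\qquad rb<l .
\end{equation}
The shell $r$ reaches $Y=0$ at the time
\begin{equation}
t_s(r)=\omega^{-1}\operatorname{arccot}b(r).
\end{equation}
For $0\le t<t_s(r)$ we have
\begin{equation}\label{Yprime}
Y'=A^{2/3}-\tfrac23\,r\,b'A^{-1/3}\sin\omega t>0,
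\end{equation}
so shells do not cross and $\rho\ge0$. A sphere is trapped when $\dot Y<-1$. Since $\dot Y(0,r)=-rb/l$, no sphere is trapped initially.

For $k=0$ and $\mu=1/3$, equation (\ref{fried}) reads $(1-3x)(1+9\lambda H^2)=0$, which forces $x=1/3$. Equation (\ref{charge}) then gives $H^2+l^{-2}\propto a^{-3}$. Hence the profiles with constant $b$ give all the contracting flat homogeneous solutions at this coupling.

\subsection{Formation of the boundary surfaces}
\label{exterior}

The exterior consists of two static regions, which we call the gap and the envelope.

Let $M=m(r_b)$ and $Y_b(t)=Y(t,r_b)$, with $Y_b=0$ for $t\geq t_s(r_b)$. In the gap we take
\begin{equation}\label{gap}
ds^2=-dt^2+(dY+v\,dt)^2+Y^2d\Omega^2,\qquad v=\sqrt{\frac{2M}{Y}-\frac{Y^2}{l^2}},\qquad \Phi=qt .
\end{equation}
This is the Schwarzschild-AdS metric of constant mass $M$ in Painlev\'e--Gullstrand coordinates. It has unit lapse and flat slices, so it solves our theory with $\rho=0$. It is the solution of \cite{BC}. We use it for
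\begin{equation}
Y_b(t)<Y<Y_*,\qquad Y_*=(2Ml^2)^{1/3}=r_b\left[1+b^2(r_b)\right]^{1/3}>r_b .
\end{equation}

The surface of the ball obeys $\dot Y_b=-v(Y_b)$. It is therefore ruled, on both sides, by the geodesics tangent to $n^\mu$. On both sides its fundamental forms are
\begin{equation}
I=-dt^2+Y_b^2\,d\Omega^2,\qquad II=Y_b\,d\Omega^2,
\end{equation}
and $\Phi=qt$ has zero normal derivative. The ball and the gap are thus matched.

Beyond $Y_*$ the function $v$ is imaginary, which is the obstruction noted in \cite{TM}. To pass it, we introduce near $Y_*$ the static time
\begin{equation}\label{statictime}
T=t+\int_Y^{Y_*}\frac{v\,dY}{1-v^2}.
\end{equation}
The metric takes the form
\begin{equation}\label{static}
ds^2=-N^2(Y)\,dT^2+\frac{dY^2}{f(Y)}+Y^2d\Omega^2,
\end{equation}
with $N^2=f=1-v^2$ in the gap. At fixed $T$ we have $\partial_Y\Phi=qv/(1-v^2)$, which vanishes at $Y_*$. This allows us to switch there to a branch with no radial gradient.

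For the envelope $Y\ge Y_*$ we therefore take (\ref{static}) with
\begin{equation}
\Phi=qT,\qquad x=q^2/N^2 .
\end{equation}
For minimal coupling this ansatz goes back to Wyman \cite{Wyman}. The action (\ref{ADM}) reduces to the Lagrangian
\begin{equation}
\frac{N}{\sqrt f}\left\{(1+x)\left[1-(Yf)_Y\right]+\frac{(\mu+x)Y^2}{\lambda}\right\}.
\end{equation}
Varying $N$ and $f$ gives the $TT$ and $YY$ equations,
\begin{align}
(Yf)_Y&=1+\frac{Y^2}{\lambda}\,\frac{\mu-x}{1-x},\label{env1}\\
2Yf(1-x)\frac{N_Y}{N}&=(1-f)(1+x)+\frac{Y^2}{\lambda}(\mu+x).\label{env2}
\end{align}
The $TY$ equation holds by the symmetry $(T,\Phi)\to(-T,-\Phi)$. The scalar equation holds because $J^\mu$ is independent of $T$ and parallel to $\partial_T$. The angular equations then follow from the Bianchi identity.

We solve (\ref{env1}) and (\ref{env2}) with $N=f=1$ at $Y_*$. In Appendix \ref{appA} we prove that the solution exists for all $Y\ge Y_*$, with $N,f\ge1$, and that
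\begin{equation}\label{asymp}
f=\frac{|\Lambda|}{3}Y^2+O(1),\qquad N^2=c\,Y^2+O(1),\qquad c>0 .
\end{equation}
The envelope is thus asymptotically locally AdS. It has a timelike conformal boundary $\mathcal I$, which outgoing radial light rays reach in finite $T$.

At $Y_*$ the values of $N$, $f$, $\Phi$ and $\partial_Y\Phi$ agree on the two sides by construction. The remaining matching condition is the continuity of $K^T{}_T=\sqrt f\,N_Y/N$. Using $\mu+q^2=1-q^2$, we find
\begin{equation}
N_Y\big|_{\rm envelope}=\frac{Y_*}{2\lambda}\,\frac{\mu+q^2}{1-q^2}=\frac{Y_*}{2\lambda},\qquad
N_Y\big|_{\rm gap}=\frac{M}{Y_*^2}+\frac{Y_*}{l^2}=\frac{Y_*}{2\lambda}.
\end{equation}
The gap and the envelope are therefore matched.

Because the theory is nonlinear in second derivatives, we must check that neither surface hides a source. Let $\sigma$ be the Gaussian normal coordinate. The metric is $C^1$ with bounded second derivatives. The field $\Phi$ is $C^1$, and its second derivatives are bounded with one exception: $\nabla_\sigma\nabla_\sigma\Phi=O(|\sigma|^{-1/2})$ just inside $Y_*$. This is integrable.

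The metric equations are linear in the curvature, with coefficients that depend only on $g$ and $\partial\Phi$. They contain second derivatives of $\Phi$ only through
\begin{equation}
\delta^{\alpha\beta\kappa}_{\nu\gamma\delta}\,\nabla^\gamma\nabla_\beta\Phi\,\nabla^\delta\nabla_\kappa\Phi
\end{equation}
(see Eq.~(2.2) of \cite{BC}). By antisymmetry, $\nabla_\sigma\nabla_\sigma\Phi$ appears at most linearly and is multiplied by bounded factors. The same is true of the scalar equation $(g^{\mu\nu}-\lambda G^{\mu\nu})\nabla_\mu\nabla_\nu\Phi=0$. If we mollify $g$ and $\Phi$, the unbounded component converges locally in $L^1$, while the other factors stay bounded and converge almost everywhere. Each term of the field equations therefore converges locally in $L^1$, and the equations hold as distributions with no surface terms.

\subsection{Formation of the event horizon}

We consider the spacetime formed by the ball, the gap and the envelope for $\Phi\ge0$. Its initial slice $\Phi=0$ is complete, has topology $\mathbb R^3$ and contains no trapped symmetry sphere.

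The function $v$ decreases from $+\infty$ to $0$ on $(0,Y_*]$, so $v(Y_h)=1$ at a unique radius $Y_h$. By (\ref{profile}) the surface of the ball starts outside $Y_h$. It crosses $Y_h$ at a time $t_h$ with $0<t_h<t_s(r_b)$.

Future-directed causal curves in the gap satisfy
\begin{equation}
\frac{dY}{dt}\le1-v(Y),
\end{equation}
with equality for outgoing radial light rays. From any point of the gap with $Y>Y_h$ such a ray reaches $Y_*$ and then $\mathcal I$. On the other hand, no causal curve can leave the region $\{t\ge t_h,\ Y\le Y_h\}$. A black hole is therefore formed, and for $t\ge t_h$ its event horizon is $Y=Y_h$.

If $t_h<t_s(0)$, the ball is still regular when it enters the horizon, so the whole singularity is hidden. This is the case for every homogeneous ball, since $t_s$ is then constant.

Summarizing, \emph{for $-1<\lambda\Lambda\le-1/3$, every profile (\ref{profile}) gives an asymptotically locally AdS solution in which a black hole forms. At $\lambda\Lambda=-1/3$ the scalar field is the only source. Together with (\ref{critical}), this shows that a contracting, initially untrapped, homogeneous ball of non-constant scalar field has a stationary exterior if and only if $k=0$ and $\lambda\Lambda=-1/3$.}

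The construction has an asymptotically flat counterpart. Setting $1/\lambda=0$ in (\ref{split}) gives the Lagrangian $R+2G^{\mu\nu}\partial_\mu\Phi\,\partial_\nu\Phi$. Equation (\ref{reduced}) with $q^2=1/3$ shows that the marginally bound LTB metrics solve this theory without matter. The gap then extends to infinity, and the collapse produces the stealth Schwarzschild black hole of \cite{BC}.

\subsection{Formation of a naked singularity}

We now show that the horizon can form too late to cover the centre. The mechanism is the one known for dust \cite{ES,Chr,Newman,DJCJ}, and we give a direct proof for our spacetimes. Take
\begin{equation}
b=b_0-\epsilon z^2,\qquad z=\frac r{r_b},\qquad 0<\epsilon<\min(1,b_0).
\end{equation}
Put $s_0=(1+b_0^2)^{-1/2}$, and choose the ball small enough that
\begin{equation}\label{small}
\eta\equiv\frac{r_b}{l}\,(\epsilon s_0^4)^{-1/3}\le\frac14 .
\end{equation}
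The conditions (\ref{profile}) hold, because $2l^2m'/r^2=3(1+b^2)-4\epsilon bz^2>0$ and $rb/l\le\eta\,b_0s_0^{4/3}<1$. The initial density is constant up to a relative variation of order $\epsilon$.

Consider the radial curve $t(r)$ defined by
\begin{equation}
\cot\omega t=b_0-\tfrac12\epsilon z^2,\qquad 0<z\le1 .
\end{equation}
Along it $s\equiv\sin\omega t\ge s_0$ and $A=\frac12\epsilon sz^2>0$, so it lies in the regular part of the ball. Differentiating, and using (\ref{Yprime}), we obtain
\begin{equation}
\frac{dt}{dr}=\frac{2l\epsilon s^2z}{3r_b},\qquad Y'=\frac{11}{3}A^{2/3},\qquad
\frac{Y'}{dt/dr}=\frac{11}{2^{5/3}}\,\frac{r_b}{l}\left(\frac{z}{\epsilon s^4}\right)^{1/3}<4\eta\le1 .
\end{equation}
The curve is therefore timelike, and it is future-directed as $r$ increases.

As $r\to0$ it approaches the centre at the time $t_s(0)$, within finite proper time. There $A$ and $Y'$ tend to zero while $m'/r^2$ has a positive limit. Hence $\rho=m'/(4\pi r^2A^{4/3}Y')$ diverges, and so does the Ricci scalar $R=8\pi\rho-4/\lambda$.

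At its other end the curve meets the surface of the ball, where
\begin{equation}
v^2\le\frac{2M}{Y_b}\le\frac{r_b^2}{l^2s_0^2}\left(\frac{\epsilon s_0}{2}\right)^{-2/3}=2^{2/3}\eta^2<1 .
\end{equation}
This point has $Y>Y_h$, so a light ray from it reaches $\mathcal I$.

We conclude that \emph{for every $\epsilon$, however small, the balls obeying (\ref{small}) form a curvature singularity that is visible from infinity.} The scalar field is finite at this singularity, and its kinetic term is constant throughout the ball. The protection found in \cite{KNPT} is therefore not guaranteed by the derivative coupling once homogeneity is dropped.

\section{Gravitational collapse with an arbitrary potential}
\label{potential}

We return to the flat homogeneous interior, with no ordinary matter and no tuning of the couplings. We assume only that $V\in C^2(\mathbb R)$ and
\begin{equation}\label{bound}
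1+W=1+\lambda(\Lambda+8\pi V)>0\qquad\text{for all }\phi .
\end{equation}
This includes every non-negative $C^2$ potential when $\lambda\Lambda>-1$. We measure $t$ and $\Phi$ in units of $\sqrt\lambda$ and define
\begin{equation}
\psi=\dot\Phi,\qquad P=(1-\psi^2)H,\qquad j=(1+3H^2)\psi .
\end{equation}
Variation of (\ref{ADM}) with respect to $a$ gives $2\dot P+3HP+\psi^2-W=0$. Together with (\ref{fried}) and (\ref{charge}), this yields
\begin{align}
&3(1-3\psi^2)H^2-\psi^2=W,\label{C}\\
&\dot P=-\psi^2(1+3H^2),\qquad \frac{dj}{dt}=-3Hj-\tfrac12W_\Phi .\label{E}
\end{align}
The differential of the left side of (\ref{C}) is $6H\,dP-2\psi\,dj$, so (\ref{E}) preserves the constraint. Solving the constraint for $\psi$, we find
\begin{equation}\label{psi}
\psi^2=\frac{3H^2-W}{1+9H^2}=\frac13-\frac{W+1/3}{1+9H^2},\qquad 1-\psi^2=\frac{1+W+6H^2}{1+9H^2}>0 .
\end{equation}
Thus $|\psi|<1$, however steep the potential is. Moreover,
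\begin{equation}\label{Delta}
\Delta\equiv\frac{\partial(P,j)}{\partial(H,\psi)}=1-\psi^2+3H^2(1+3\psi^2)>0 ,
\end{equation}
so we have a $C^1$ autonomous system for $(\Phi,H,\psi)$ in the region $|\psi|<1$.

Take data with $H(0)<0$ and $a(0)=1$, and let $[0,t_s)$ be the maximal interval of existence. Since $P$ does not increase,
\begin{equation}\label{mono}
H(t)\le P(t)\le P(0)<0 .
\end{equation}

\subsection{Behaviour near the singularity}

Suppose that $t_s<\infty$. Because $|\psi|<1$, the field has a finite limit $\Phi_s$. Along the solution $W$ is then bounded and bounded away from $-1$, and by (\ref{psi}) the quantity $1-\psi^2$ is bounded away from zero. If $P$ were bounded, the solution would stay in a compact subset of the region $|\psi|<1$ and could be continued. Hence $P\to-\infty$ and $H\to-\infty$.

Equations (\ref{psi}) and (\ref{E}) now give
\begin{equation}
\psi^2=\tfrac13+O(P^{-2}),\qquad H=\tfrac32P+O(P^{-1}),\qquad \frac{d}{dt}\frac1P=\frac94+O(P^{-2}).
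\end{equation}
Put $\tau=t_s-t$. Integrating the last relation first gives $1/P=O(\tau)$, and then $1/P=-\frac94\tau+O(\tau^3)$. Therefore $H=-2/(3\tau)+O(\tau)$. In the original variables,
\begin{equation}\label{universal}
a=a_0\,\tau^{2/3}\left[1+O(\tau^2)\right],\qquad \phi=\phi_s\pm\frac{\tau}{\sqrt{12\pi\lambda}}+O(\tau^3),\qquad a_0>0 .
\end{equation}
The invariant $G_{\mu\nu}G^{\mu\nu}\ge9H^4$ diverges. Also $\dot a=aH\to-\infty$, so every sphere of comoving radius $r>0$ satisfies the trapping condition $r\dot a<-1$ before $t_s$.

\subsection{Genericity of singularity formation}

Some data never become singular. An example is contracting de Sitter space at a critical point of $W$ with $W>0$. We show that such data are exceptional.

We first prove that the condition $t_s<\infty$ is open. Given a singular solution, choose $B\ge2$ with $B^2\ge|W|$ for $|\Phi-\Phi_s|\le2$. Choose a time $t_1$ at which $|\Phi-\Phi_s|<1$ and $P<-B$. Nearby solutions satisfy the same two inequalities at $t_1$. During the next unit of time, for as long as they exist, they have $|\Phi-\Phi_s|<2$ and $H^2\ge\max(4,|W|)$. Then (\ref{psi}) gives $\psi^2\ge1/5$, so $\dot P\le-\frac35P^2$. They cannot exist beyond $t_1+5/6$, which proves openness.

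Next we show that $(\Phi,j)$ are global coordinates on the part $H<0$ of the constraint surface. With $y=3H^2$, the constraint reads
\begin{equation}
F(y)\equiv y-j^2\,\frac{1+3y}{(1+y)^2}=W(\Phi).
\end{equation}
At any root $y>0$ we have $\psi^2<1$, and hence
\begin{equation}
\frac{dF}{dy}=1-\psi^2\,\frac{1-3y}{1+y}>0 .
\end{equation}
So for given $(\Phi,j)$ there is at most one root, and it is a $C^2$ function of $(\Phi,j)$.

We use $\nu=-\ln a$ as time. It ranges over $[0,\infty)$, by (\ref{universal}) if $t_s<\infty$ and by (\ref{mono}) otherwise. On the constraint surface $6H\,dP=2\psi\,dj+W_\Phi\,d\Phi$, so the evolution becomes
\begin{equation}
\frac{d\Phi}{d\nu}=-3\frac{\partial P}{\partial j},\qquad \frac{dj}{d\nu}=3j+3\frac{\partial P}{\partial\Phi}.
\end{equation}
This vector field has divergence $3$, so the flow multiplies areas in the $(\Phi,j)$ plane by $e^{3\nu}$. This is a form of Liouville's theorem, whose use in cosmology goes back to \cite{GHS}.

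Let $E$ be a compact set of contracting data, and let $p=\min_E|P|>0$. For each positive integer $i$, let $E_i\subset E$ consist of the data for which $|H|\le e^i$ at $\nu=i$. By (\ref{mono}) we have $|d\Phi/d\nu|=|\psi/H|\le1/p$. At $\nu=i$ the image of $E_i$ therefore lies in the rectangle
\begin{equation}
|\Phi|\le\max_E|\Phi|+\frac ip,\qquad |j|\le1+3e^{2i}.
\end{equation}
Comparing areas gives
\begin{equation}
\operatorname{area}(E_i)\le C_E\,(1+i)\,e^{-i},
\end{equation}
with $C_E$ independent of $i$. These bounds are summable. By the Borel--Cantelli lemma, almost every point of $E$ belongs to only finitely many $E_i$.

For such a point $|H|>e^i$ at $\nu=i$ for all large $i$. When $|H|\ge1$, equation (\ref{psi}) gives $|P|\ge\frac35|H|$. Since $|P|$ does not decrease, $|H|\ge|P|\ge\frac35e^i$ throughout $i\le\nu\le i+1$. Hence
\begin{equation}
t_s=\int_0^\infty\frac{d\nu}{|H|}<\infty .
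\end{equation}
Countably many compact sets $E$ cover all contracting data, which completes the proof.

Summarizing, \emph{for every $\lambda>0$ and every $C^2$ potential obeying (\ref{bound}), the contracting flat homogeneous data that become singular in finite time form an open set whose complement has measure zero. Every such singularity has the form (\ref{universal}). The scalar field is finite there, and each comoving sphere is trapped before it is reached.}

The ansatz used in \cite{KNPT} has $\dot a^2\propto a^{2\beta}$ near the singularity, with $0<\beta<1$ corresponding to naked singularities. Equation (\ref{universal}) forces $\beta=-1/2$, the value found in Appendix B of \cite{KNPT} for the special choice $V\propto\dot\phi^2$. No potential in our class produces those naked singularities, even for fine-tuned data.

The constant in (\ref{bound}) cannot be lowered. For $W=-\mu<-1$, equation (\ref{psi}) gives
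\begin{equation}
P=\frac{H(1-\mu+6H^2)}{1+9H^2}.
\end{equation}
Here $dP/dH$ is negative on an interval $(-H_c,H_c)$ and vanishes at its ends, while $\dot P\le-1/3$. All data with $-H_c<H<0$ therefore bounce and reach $H_c$ in finite time. There $\dot H$ diverges while $a$ and $H$ stay finite, so small spheres become singular without being trapped.

\section{Conclusions}
\label{conclusions}

We determined when the collapse scenario of \cite{KNPT} is realized by a solution of the field equations. For a homogeneous ball with zero potential and a stationary exterior, this happens exactly at $k=0$, $\lambda\Lambda=-1/3$. The ball is then surrounded by a Schwarzschild-AdS region of constant mass and by a static envelope reaching infinity, and a black hole forms. At the same coupling the scalar field supports inhomogeneous collapse, including globally naked singularities. For all potentials obeying (\ref{bound}), the flat homogeneous interior has a single type of finite-time singularity, which almost all contracting data reach.

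Three limitations should be kept in mind. First, the results of Section \ref{potential} concern the interior only. We have not constructed an exterior for a non-constant potential, or for the pure scalar field with $\lambda\Lambda\ne-1/3$. In the latter case it cannot be stationary, and for $-1<\lambda\Lambda<0$ a collapse from rest also passes through a gradient instability (Appendix \ref{appB}). Second, our metrics have the same regularity as the Oppenheimer--Snyder metric, but one second derivative of the scalar field has an integrable divergence at $Y_*$. Third, we make no claim about the stability of these solutions under general perturbations. In particular, it remains open whether the naked singularities are generic.

\appendix

\section{Global existence of the envelope}
\label{appA}

Let $L^2=3\lambda/\mu=3/|\Lambda|$. Equations (\ref{env1}) and (\ref{env2}) form a smooth system wherever $Y>0$, $f>0$ and $N>q$. At $Y_*$ we have $N=f=1$ and $N_Y>0$. Consider an interval starting at $Y_*$ on which the solution exists and $N\ge1$. On it $0<x\le q^2\le\mu<1$, so
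\begin{equation}
0\le\frac{\mu-x}{1-x}\le\mu .
\end{equation}
Equation (\ref{env1}) gives $0\le[Y(f-1)]_Y\le3Y^2/L^2$, and hence
\begin{equation}\label{fbound}
1\le f\le1+\frac{Y^2}{L^2}.
\end{equation}
The right side of (\ref{env2}) is then at least
\begin{equation}
\frac{2Y^2}{L^2}+xY^2\left(\frac1\lambda-\frac1{L^2}\right)\ge\frac{2Y^2}{L^2},
\end{equation}
and at most $(1-q^2)Y^2/\lambda$. Therefore
\begin{equation}\label{Nbound}
\frac{Y}{L^2+Y^2}\le\frac{N_Y}{N}\le\frac{Y}{2\lambda}.
\end{equation}
The lower bound shows that $N$ cannot return to $1$. The bounds (\ref{fbound}) and (\ref{Nbound}) exclude a breakdown at finite $Y$, so the solution exists for all $Y\ge Y_*$.

Integrating the lower bound gives $N^2\ge(L^2+Y^2)/(L^2+Y_*^2)$, so $x=O(Y^{-2})$. Equation (\ref{env1}) becomes $(Yf)_Y=3Y^2/L^2+O(1)$, whence $f=Y^2/L^2+O(1)$. Equation (\ref{env2}) then gives $N_Y/N=1/Y+O(Y^{-3})$. This proves (\ref{asymp}).

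\section{Scalar perturbations away from $\lambda\Lambda=-1/3$}
\label{appB}

Instabilities of this theory near cosmological singularities were found in \cite{SSV}. Here we show that a collapse from rest meets one for all $0<\mu<1$ with $\mu\neq1/3$. We set $V=k=0$ and $\lambda=1$.

According to \cite{KYY}, the quadratic Lagrangian of the curvature perturbation $\zeta$ is $a^3[\mathcal G_S\dot\zeta^2-\mathcal F_S(\nabla\zeta)^2/a^2]$, where
\begin{equation}
\mathcal G_S=\frac{\Sigma\,\mathcal G_T^2}{\Theta^2}+3\mathcal G_T,\qquad
\mathcal F_S=\frac1a\frac{d}{dt}\left(\frac{a\,\mathcal G_T^2}{\Theta}\right)-\mathcal F_T .
\end{equation}
For the action (\ref{action}), up to a common positive factor,
\begin{equation}
\mathcal G_T=1-x,\qquad \mathcal F_T=1+x,\qquad \Theta=(1-3x)H,\qquad \Sigma=x-3(1-6x)H^2 .
\end{equation}
With (\ref{psi}) and (\ref{Delta}) this gives
\begin{equation}
\mathcal G_S=\frac{x(1-x)\Delta}{\Theta^2}>0,\qquad
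\frac{\mathcal G_T^2}{\Theta}=\frac{(1-\mu+6H^2)^2}{(1-3\mu)H(1+9H^2)}.
\end{equation}
Since $\psi^2\ge\min(\mu,1/3)$, a collapse from rest runs through all $H<0$. By (\ref{E}), $\dot H\to-\mu/(1-\mu)$ as $H\to0$, and $\dot H\sim-\frac32H^2$ as $H\to-\infty$. Hence
\begin{equation}
\mathcal F_S\sim\frac{\mu(1-\mu)}{(1-3\mu)H^2}\quad(H\to0),\qquad
\mathcal F_S\sim-\frac{2H^2}{1-3\mu}\quad(H\to-\infty).
\end{equation}
These have opposite signs. The squared sound speed $\mathcal F_S/\mathcal G_S$ is negative near the singularity if $\mu<1/3$, and near the moment of rest if $\mu>1/3$. At $\mu=1/3$ the function $\Theta$ vanishes identically and these formulas do not apply.

\end{document}
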